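# Optimal Regret for Bandit Minimization of Continuous Submodular Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Submodularity expresses that decisions complement one another, and it makes a known non-convex function easy to minimize. We ask whether it also makes an unknown function easy to learn. In each of $T$ rounds, a learner picks a point of $[0,1]^d$ and suffers a bounded submodular loss that is chosen by an adversary and is $L$-Lipschitz in each coordinate. The learner sees only a possibly noisy value of the loss at the chosen point.

We prove that the minimax regret is $\widetilde\Theta(\min\{T,\,dL^{1/3}T^{2/3}\})$ for every $d$ and every $L\ge1$. This is the regret of $d$ one-dimensional problems that do not interact at all. The best exponent available from earlier work was $\min\{(d+1)/(d+2),\,4/5\}$. On the grid $[K]^d$ we also obtain regret $\widetilde O(\mathrm{poly}(d)\sqrt{KT})$, which is optimal in $K$ and $T$. Our algorithms are explicit, but they are not computationally efficient.

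## 1 Introduction

A function $f$ on a box is *submodular* if
$$f(x\vee y)+f(x\wedge y)\le f(x)+f(y),$$
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. For smooth functions, this says that the mixed second derivatives are nonpositive. Nothing is required along a single coordinate, so $f$ may have many local minima. Submodular costs, or equivalently supermodular rewards, are the standard model of complementarity in economics and operations research [Top98]. Bach [Bac19] showed that they can be minimized efficiently on continuous domains.

In this paper, we study their minimization under bandit feedback. Hazan and Kale [HK12] introduced this problem on $\{0,1\}^d$. On $[0,1]^d$, it contains the one-dimensional Lipschitz bandit problem, and hence has regret $\Omega(T^{2/3})$ [Kle04].

Existing tools give two upper bounds, and neither matches this rate. The first ignores submodularity and runs a multi-armed bandit algorithm on a grid with $K$ points per coordinate. It pays $\sqrt{K^dT}$, and therefore $T^{(d+1)/(d+2)}$ after tuning $K$. The second uses the convex extension of [Bac19], which has dimension $d(K-1)$. The recent algorithm for bandit convex optimization of [BJLR26] then pays $\widetilde O((dK)^{3/2}\sqrt T)$. For $L=1$, adding the discretization error $dT/K$ gives $\widetilde O(d^{6/5}T^{4/5})$. To our knowledge, the optimal exponent was not known for any $d\ge2$.

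A recent result of Castiglioni, Lunghi and Marchesi [CLM26c] gives reason to expect more. They show that learning two prices in stochastic bilateral trade has the same regret exponent as learning one. Their proof uses the monotonicity of differences of a bivariate cumulative distribution function (CDF), and monotonicity of differences is exactly what submodularity provides. This leads to the following question:

> *Do submodular interactions among $d$ continuous decisions make bandit learning any harder than it is without interactions?*

We show that they do not.

**Theorem 1.1 (Informal version of Theorem 3.1).** *For submodular losses on $[0,1]^d$ that are $1$-Lipschitz in each coordinate, the minimax regret is $\widetilde\Theta(\min\{T,dT^{2/3}\})$.*

The upper bound holds against an adversary, while the lower bound uses i.i.d. sums of univariate functions. The upper bound needs only a one-sided Lipschitz condition. It therefore also covers discontinuous rewards such as $\mathbb I\{X_t\le x\}-\frac1d\sum_ix_i$, where a project succeeds only if each of $d$ costly inputs reaches an unknown threshold.

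### 1.1 Challenges and Techniques

After discretization, there are $K^d$ actions. We can afford to estimate only about $K$ quantities per coordinate, and every estimate must come from actions of small regret.

#### 1.1.1 Targets, Queries and Routes

Our starting point is the main idea of [CLM26c]: the points whose values are needed, the *targets*, need not be the points that are *queried*. They write the value of a target as a telescoping sum of dyadic differences, and reroute the endpoints of these differences through cheap representatives that many targets share.

Two obstacles prevent a direct use of their construction. Against an adversary no action can be eliminated, so there is no set of points known to be cheap. Moreover, their decomposition runs along the rows of a planar grid, whereas a $d$-dimensional grid has $K^{d-1}$ rows.

We replace the rows by a single increasing path. Let $p$ be the current distribution of exponential weights. The *chain* of $p$ moves all coordinates upward together, following the quantiles of their marginals. For every submodular loss, a random point of the chain is at least as good as a sample from $p$. The chain thus provides cheap points without any estimate of the loss.

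A *route* for a target $y$ is a signed combination of losses at points near the chain. We ask for three properties.

**Requirement 1 (Optimism).** The value of each route exceeds the loss of its target by at most $\beta$.

**Requirement 2 (Cheap queries).** The expected loss of the query is at most the $p$-average value of the routes.

**Requirement 3 (Shared queries).** One query estimates all routes, with $p$-average second moment at most $V$.

#### 1.1.2 Dyadic Routes

Each coordinate $y_i$ is visited by the chain at some time. We cut the gaps between these $d$ times into dyadic intervals, and clip $y$ between the two chain points that bound each interval. Submodularity turns the resulting telescoping sum into a lower bound on $f(y)$. Each clipped point is a corner of one of only $\widetilde O(dK)$ cubes. A second rerouting, inside each cube, reduces its $2^d$ corners to $\mathrm{poly}(d)$ queries.

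#### 1.1.3 Random Routes

Dyadic routes lose powers of $d$ because they treat each cube separately. To avoid this, we add up to $M$ independent samples from $p$ to the marginals before forming the chain. The route for $y$ is then the difference between two chains, one of which is forced to pass through $y$.

The query carries $O(d\log K)$ bits, which are divided among the independent samples. It therefore reveals little about any one of them, and this bounds the variance. The samples also make the query more expensive, but a summation by parts shows that they raise the average value of the routes by at least as much.

#### 1.1.4 Putting Everything Together

The three requirements give regret $\widetilde O(\sqrt{dVT}+\beta T)$. Dyadic routes have $\beta=0$ and $V=\widetilde O(\mathrm{poly}(d)K)$. Random routes have $\beta=\widetilde O(d/M)$ and $V=\widetilde O(dM)$, provided $M$ exceeds $K$ and $d$ by logarithmic factors. Taking $K$ and $M$ near $T^{1/3}$ gives Theorem 1.1.

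### 1.2 Related Work

**Online submodular minimization.** For set functions, [HK12] obtain regret $O(dT^{2/3})$, [Ito19] studies noisy evaluations, and [FBS26] study dynamic regret. We do not improve the known bounds for set functions. On integer grids, [YIMKY24] obtain $O(dKT^{2/3})$ for $L^\natural$-convex losses, which form a subclass of submodular losses. Offline minimization on continuous domains is studied in [Bac19, ALS20].

**Bandit convex optimization.** In dimension $n$, the adversarial regret lies between $n^{4/3}\sqrt T$ [RH26] and $n^{3/2}\sqrt T$ [BJLR26], up to logarithms. The grid bound of order $\sqrt{KT}$ therefore cannot follow from treating the convex extension as a generic convex function. Our random routes are related to the kernel method of [BLE17]. We borrow from it the idea of mixing the comparator, with a small weight, into a random point built from the current distribution. Our summation by parts plays the role of its fixed-point equation.

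**Learning with CDF objectives.** Dyadic decompositions of CDF differences appear in [CLM26a, CLM26b], and their rerouting is due to [CLM26c]. The regret bounds there concern stochastic rewards of the form $g(x)\,\mathbb P(X\le x)$ in two dimensions. Such rewards need not be supermodular, so their results and ours are incomparable.

## 2 Preliminaries

### 2.1 Learning with Submodular Losses

The action set $\mathcal X$ is either $[0,1]^d$ or $[K]^d$, where $[K]=\{1,\dots,K\}$ and $K\ge2$. Let $T\ge2$. An adversary fixes submodular functions $f_1,\dots,f_T:\mathcal X\to[0,1]$. At round $t$, the learner plays $x_t$ and observes $Y_t\in[0,1]$. Given the past and the learner's randomness, $Y_t$ has mean $f_t(x_t)$. Exact feedback is a special case. The regret is
$$R_T=\mathbb E\Big[\sum_{t=1}^Tf_t(x_t)\Big]-\inf_{y\in\mathcal X}\sum_{t=1}^Tf_t(y).$$

A function on $[0,1]^d$ is *$L$-Lipschitz* if $|f(x)-f(y)|\le L\|x-y\|_1$. This class contains the functions that are $L$-Lipschitz for the Euclidean or the supremum norm. A function is *$L$-smooth* if each $\partial_if$ exists and is $L$-Lipschitz in $x_i$.

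For a signed measure $\mu$ on a finite set, we write $\langle\mu,f\rangle=\sum_x\mu(x)f(x)$. Inequalities and absolute values of measures are pointwise, and $0/0=0$.

### 2.2 How to Discretize the Box

The restriction of a submodular function to a product grid is submodular. The cost of this restriction is standard.

**Lemma 2.1.** *Restricting the comparator to a suitable grid with $K$ points per coordinate increases its total loss by at most $dLT/K$ for $L$-Lipschitz losses, and by at most $dLT/(8(K-1)^2)$ for $L$-smooth losses. The first bound needs only $f_t(y)\le f_t(x)+L\|y-x\|_1$ for $y\ge x$.*

Until Section 7, we take $\mathcal X=[K]^d$.

### 2.3 Chains

A *profile* is a tuple $w=(w_1,\dots,w_d)$ of nonnegative measures on $[K]$ with a common total mass $|w|$. We identify a measure on $\mathcal X$ with its tuple of marginals whenever a profile is expected. Define the quantile intervals
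$$I^w_i(k)=\Big(\sum_{k'<k}w_i(k'),\ \sum_{k'\le k}w_i(k')\Big].$$
For $\tau\in(0,|w|]$, let $c_w(\tau)$ be the point whose $i$-th coordinate is the $k$ with $\tau\in I_i^w(k)$. The nondecreasing path $c_w$ is the *chain* of $w$. Set
$$\mathsf{Ch}_w=\int_0^{|w|}\delta_{c_w(\tau)}\,d\tau,\qquad F(w)=\langle \mathsf{Ch}_w,f\rangle .$$

**Lemma 2.2 ([Lor53, Bac19]).** *If $f$ is submodular, then $F(w)$ is the minimum of $\langle\mu,f\rangle$ over nonnegative measures $\mu$ with marginals $w$. In particular, $F$ is positively homogeneous, subadditive and convex.*

The appendix proves both lemmas.

## 3 Main Theorems and Proof Roadmap

All constants in the next two theorems are universal.

**Theorem 3.1.** *For every $d\ge1$ and $L\ge1$, there is an algorithm for $L$-Lipschitz submodular losses on $[0,1]^d$ with*
$$R_T=O\big(dL^{1/3}T^{2/3}\log^{5/2}T\big).$$
*Every algorithm has regret $\Omega(\min\{T,dL^{1/3}T^{2/3}\})$ on some such sequence, even with exact feedback.*

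**Theorem 3.2.** *For submodular losses on $[K]^d$, there is an algorithm with*
$$R_T=O\Big(\min\big\{d\sqrt{KT}+dT^{2/3},\ d^{15/2}\sqrt{KT}\big\}\log^{5/2}T\Big).$$
*Every algorithm has regret $\Omega(\min\{T,d\sqrt{KT}\})$ on some such sequence.*

The grid bound is thus tight in $K$ and $T$ for every fixed $d$. It is tight in all three parameters when $K\ge T^{1/3}$.

**Corollary 3.3.** *For fixed $d$ and $L>0$, the minimax regret for $L$-smooth submodular losses on $[0,1]^d$ is $\widetilde\Theta(T^{3/5})$.*

Section 4 reduces the problem to the construction of a routing oracle. Sections 5 and 6 give two such oracles and can be read independently. Theorem 3.1 uses only the second. Section 7 proves the lower bound, and Section 8 sets the parameters.

## 4 Exponential Weights with a Routing Oracle

A target is hard to estimate when its coordinates are unlikely under $p$. We first separate targets so that this does not occur. Let
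$$\Lambda=8dK\ln(edK).$$
A distribution $p$ is *regular* if $\sum_i1/p_i(y_i)\le\Lambda$ for every $y$ in its support. The following argument is in the spirit of outlier removal [DV04].

**Lemma 4.1 (Peeling).** *For every distribution $p$, there is a set $A$ such that $p(A)\ge1/2$ and $p(\cdot\mid A)$ is regular.*

*Proof.* Start from $\mu=p$. While some $y$ in the support of $\mu$ has $\sum_i1/\mu_i(y_i)>\Lambda$, delete its mass. Consider the nonnegative potential
$$\sum_{i,k}\int_0^{\mu_i(k)}\min\{1/u,\Lambda\}\,du,$$
which is initially at most $dK(1+\ln\Lambda)\le\Lambda/2$. Deleting $y$ lowers it by at least
$$p(y)\sum_i\min\{1/\mu_i(y_i),\Lambda\}\ge p(y)\Lambda.$$
Hence at most half of the mass is deleted. Normalizing the rest only increases its marginals. ∎

**Definition 4.2 (Routing oracle).** A $(\beta,V,G)$-routing oracle maps each regular $p$ to the joint law of a query $x\in\mathcal X$ and real weights $(g_y)_{y\in\operatorname{supp}p}$, taking finitely many values. For every submodular $f:\mathcal X\to[0,1]$, it satisfies:

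- **(R1)** $\mathbb E[g_yf(x)]\le f(y)+\beta$ for every $y\in\operatorname{supp}p$;
- **(R2)** $\mathbb E[f(x)]\le\sum_yp(y)\,\mathbb E[g_yf(x)]$;
- **(R3)** $\sum_yp(y)\,\mathbb E[g_y^2]\le V$, and $\mathbb E[g_y^-]\le G$ for every $y\in\operatorname{supp}p$.

Here $g^+$ and $g^-$ are the positive and negative parts of $g$. Set
$$J=\lceil\log_2T\rceil,\qquad \eta=\min\Big\{\frac1G,\ \sqrt{\frac{d\ln K}{2JVT}}\Big\}.$$

**Algorithm 1: Exponential weights with rerouting.** For $t=1,\dots,T$:

1. Set $p_t(y)\propto\exp(-\eta\sum_{s<t}\widehat f_s(y))$.
2. Apply Lemma 4.1 to $p_t$ to obtain a class $\mathcal X_1$. Repeat with $p_t$ conditioned on the remaining points, until there are $J$ classes or no point remains. Let $\mathcal X_0$ be the remainder, and let $\alpha_j=p_t(\mathcal X_j)$.
3. Draw $j_t$ with probabilities $(\alpha_j)$. If $j_t=0$, play any point. Otherwise, draw $(x_t,g)$ from the oracle for $p_t(\cdot\mid\mathcal X_{j_t})$ and play $x_t$.
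4. Set $\widehat f_t=0$ on $\mathcal X_0$. For $y\in\mathcal X_j$ with $j\ge1$, set
$$\widehat f_t(y)=\frac{\mathbb I\{j_t=j\}}{\alpha_j}\big(g_y^+Y_t+g_y^-(1-Y_t)\big)-\mathbb E[g_y^-],$$
where the expectation refers to the oracle for class $j$.

**Theorem 4.3.** *With a $(\beta,V,G)$-routing oracle, Algorithm 1 has*
$$R_T\le2\sqrt{2JVTd\ln K}+Gd\ln K+\beta T+1.$$

*Proof.* Condition on the history before round $t$. For $y\notin\mathcal X_0$, the mean of $\widehat f_t(y)$ is $\mathbb E[g_yf_t(x)]$ under the oracle for the class of $y$. By (R1) and $f_t\ge0$, every $y\in\mathcal X$ satisfies $\mathbb E\widehat f_t(y)\le f_t(y)+\beta$. By (R2) and $\alpha_0\le1/T$,
$$\mathbb Ef_t(x_t)\le\mathbb E\langle p_t,\widehat f_t\rangle+1/T.$$

Each estimate is a difference of two nonnegative terms, so its square is at most the sum of their squares. Thus $\mathbb E\widehat f_t(y)^2\le2\mathbb E[g_y^2]/\alpha_j$ on $\mathcal X_j$, and (R3) gives $\mathbb E\langle p_t,\widehat f_t^2\rangle\le2JV$.

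Finally, $\eta\widehat f_t\ge-\eta G\ge-1$, and $e^{-u}\le1-u+u^2$ for $u\ge-1$. The usual analysis of exponential weights [ACFS02] therefore gives, for every $y$,
$$\sum_t\big(\langle p_t,\widehat f_t\rangle-\widehat f_t(y)\big)\le\frac{d\ln K}{\eta}+\eta\sum_t\langle p_t,\widehat f_t^2\rangle .$$
Taking expectations and substituting $\eta$ proves the claim. ∎

## 5 Rerouting Through Dyadic Intervals

Fix a regular $p$, write $c=c_p$, and let $\ell=\lceil\log_2\Lambda\rceil$.

### 5.1 Decomposing a Target Along the Chain

Draw a shift $s$ uniformly from $[0,1)$. A *dyadic interval of level $k$* is an interval $[a,a+2^{-k}]$ with $a\in s+2^{-k}\mathbb Z$.

Given $y\in\operatorname{supp}p$, independently draw each $\tau_i$ uniformly from $I^p_i(y_i)$. By regularity, this interval has length at least $2^{-\ell}$. Let the *representative* $v_i$ be the point of $(s+2^{-\ell}\mathbb Z)\cap I_i^p(y_i)$ nearest to $\tau_i$. Then
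$$|v_i-\tau_i|\le2^{-\ell},\qquad c(v_i)_i=y_i.$$

Split each gap between consecutive representatives into maximal dyadic intervals, and call the resulting family $\mathcal B$. The levels lie in $\{1,\dots,\ell\}$, and each gap contributes at most two intervals per level. Hence $|\mathcal B|\le2d\ell$.

For $B=[a_B,b_B]\in\mathcal B$, define the clipped point
$$y^B=(y\wedge c(b_B))\vee c(a_B).$$
It agrees with $c(b_B)$ on $S_B=\{i:v_i\ge b_B\}$ and with $c(a_B)$ elsewhere. It is thus a corner of the *cube* $D_B$ spanned by these two chain points. Let $v_-=\min_iv_i$.

**Lemma 5.1 (Rerouted decomposition).** *For every submodular $f$,*
$$f(y)\ge f(c(v_-))+\sum_{B\in\mathcal B}\big(f(y^B)-f(c(a_B))\big).$$
*Equality holds if $f$ depends on one coordinate only.*

*Proof.* The meet of $y\wedge c(b_B)$ and $c(a_B)$ is $y\wedge c(a_B)$, and their join is $y^B$. Therefore
$$f(y\wedge c(b_B))-f(y\wedge c(a_B))\ge f(y^B)-f(c(a_B)).$$
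The left sides telescope from $y\wedge c(v_-)=c(v_-)$ to $y\wedge c(\max_iv_i)=y$. For a function of one coordinate, each step is an equality. ∎

**Lemma 5.2 (Few cubes and low overlap).** *Over all targets and random choices, at most $2dK\ell$ distinct cubes occur. Moreover, when $y\sim p$,*
$$N:=\mathbb E\sum_{B\in\mathcal B}\delta_{c(a_B)}\le6d\ell\,\mathsf{Ch}_p.$$

*Proof.* The chain has at most $d(K-1)$ jumps. For each level $k$, the pair $(c(a),c(a+2^{-k}))$ thus takes at most $2dK$ values.

Suppose that $[a,a+2^{-k}]\in\mathcal B$. By maximality, its parent contains a representative, so some $\tau_i$ lies within $3\cdot2^{-k}$ of $a$. When $y\sim p$, each $\tau_i$ is uniform on $(0,1]$ and independent of $s$. Given $s$, this event therefore has probability at most $6d2^{-k}$. The points of $s+2^{-k}\mathbb Z$ have intensity $2^k$, so each level contributes at most $6d\,\mathsf{Ch}_p$ to $N$. ∎

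### 5.2 Rerouting Inside a Cube

We next replace the $2^d$ corners of a cube by polynomially many. The proof uses the greedy inequality of [Edm70] and the approximation of a submodular function by a directed cut function [DDSSS13].

**Lemma 5.3 (Cube routes).** *Let $\pi$ be a distribution on subsets of $[d]$. There are a distribution $q$ with the same marginals as $\pi$, and signed measures $(\nu_S)_{S\in\operatorname{supp}\pi}$, with the following properties.*

1. *All $\nu_S$ are supported on one family of at most $(d+1)^5$ sets, and $\|\nu_S\|_1\le d+1$.*
2. *$\mathbb E_{S\sim\pi}|\nu_S|\le2(d+1)^5q$.*
3. *Every submodular set function $\phi$ satisfies $\langle\nu_S,\phi\rangle\le\phi(S)$ and $\langle q,\phi\rangle\le\mathbb E_{S\sim\pi}\langle\nu_S,\phi\rangle$.*

*Proof.* Add an element $0$ that belongs to every set, and an element $d+1$ that belongs to none. A set *cuts* the pair $(i,j)$ if it contains $i$ but not $j$. At most $P=(d+1)^2$ pairs can be cut, and every set cuts $(0,d+1)$. Let $\theta_e$ be the probability that $S\sim\pi$ cuts the pair $e$.

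For a nonnegative measure $\mu$, let $u_i(\mu)$ be the mass of the sets containing $i$. For a vector with $0=u_{d+1}\le u_i\le u_0$, let
$$\mathsf{Ch}(u)=\int_0^{u_0}\delta_{\{i:\,u_i>\tau\}}\,d\tau.$$
This measure has marginals $u$, and it cuts $(i,j)$ with mass $(u_i-u_j)^+$.

**The routes.** Give $S$ a random label $C=(e,r)$. Here $e$ is uniform among the pairs cut by $S$, and $r$ is a pair cut by $S$ with smallest $\theta_r$. Let $\pi^C$ be the part of $\pi$ with label $C$, and let $m_C$ be its mass.

For $m_C>0$, group two elements together if every set in the support of $\pi^C$ contains both or neither. Order the groups $E_0\ni0,\dots,E_{k+1}\ni d+1$ by nonincreasing $u_i(\pi^C)$, and put $U^C_l=E_0\cup\dots\cup E_l$ for $0\le l\le k$. Define
$$\nu_S^C=\delta_{U_0^C}+\sum_{1\le l\le k:\ E_l\subseteq S}\big(\delta_{U_l^C}-\delta_{U_{l-1}^C}\big),$$
and let $\nu_S$ be its average over the label of $S$.

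The coefficients of $\nu^C_S$ lie in $\{-1,0,1\}$, there are at most $P^2$ labels, and $k\le d$. This proves item 1. Diminishing returns gives $\langle\nu_S^C,\phi\rangle\le\phi(S)$. Also,
$$\mathbb E_{S\sim\pi}\,\nu_S=\sum_C\mathsf{Ch}(u(\pi^C)).\tag{1}$$

**The query distribution.** Let $\rho=\sum_Cm_C\sum_l\delta_{U_l^C}$, so that $\mathbb E|\nu_S|\le\rho$.

Suppose that $U_l^C$ cuts $(i,j)$. Then $i$ and $j$ lie in different groups and $u_i(\pi^C)\ge u_j(\pi^C)$. Some set with label $C=(e,r)$ therefore cuts $(i,j)$, and so $\theta_r\le\theta_{ij}$. For each $r$, the labels with second entry $r$ have total mass at most $\theta_r$. Hence $\rho$ cuts $(i,j)$ with mass at most $(d+1)P\theta_{ij}$.

Put $\rho'=\rho/(2(d+1)^5)$ and $\epsilon=1/(2P)$. Then $\rho'$ cuts each pair $e$ with mass at most $\epsilon\theta_e$. Applied to the pairs $(i,d+1)$ and $(0,i)$, this shows that $u'=u(\pi)-u(\rho')$ satisfies $0\le u'_i\le u'_0$. The distribution
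$$q=\rho'+\mathsf{Ch}(u')$$
has the marginals of $\pi$ and satisfies item 2.

**The cost of the queries.** Both $q$ and the measure in (1) have marginals $u(\pi)$. We may therefore subtract any affine function from $\phi$. Order the elements by nonincreasing $u_i(\pi)$, and subtract the affine function that agrees with $\phi$ on all prefixes. By diminishing returns, now $\phi\ge0$, and $\phi$ vanishes on the prefixes.

Let $\gamma_{ij}$ be the minimum of $\phi$ over the sets cutting $(i,j)$, attained at $S_{ij}$. A nonnegative submodular function is subadditive under both union and intersection. Since $S=\bigcup_{i\in S}\bigcap_{j\notin S}S_{ij}$, we get
$$\phi(S)\le\sum_{e\text{ cut by }S}\gamma_e.$$

If $\gamma_{ij}>0$, then no prefix cuts $(i,j)$. Thus $u_i(\pi)\le u_j(\pi)$, that is, $\theta_{ij}\le\theta_{ji}$. It follows that
$$u_i'-u_j'\le\theta_{ij}-(1-\epsilon)\theta_{ji}\le\epsilon\theta_{ij}.$$
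So $q$ cuts such a pair with mass at most $2\epsilon\theta_{ij}$, and $\langle q,\phi\rangle\le\sum_e\gamma_e\theta_e/P$.

On the other hand, the labels with first entry $e$ have total mass at least $\theta_e/P$, and every set in their chains cuts $e$. By (1), $\mathbb E\langle\nu_S,\phi\rangle\ge\sum_e\gamma_e\theta_e/P$. This completes item 3. ∎

### 5.3 Constructing the Oracle

**Proposition 5.4.** *There is a routing oracle with $\beta=0$, $V=O(d^{14}K\ell^3)$ and $G=O(d^2\ell)$.*

*Proof.* Draw $y\sim p$. For each cube $D$, let $m_D\pi_D(S)$ be the expected number of intervals $B\in\mathcal B$ with $D_B=D$ and $S_B=S$, where $\pi_D$ is a distribution. Apply Lemma 5.3 to $\pi_D$ and map sets to corners of $D$. This gives measures $q^D$ and $\nu_S^D$ on $\mathcal X$. The map preserves meets and joins, so the inequalities of that lemma apply to $f$. Define
$$\nu_y=\mathbb E\Big[\delta_{c(v_-)}+\sum_{B\in\mathcal B}\big(\nu^{D_B}_{S_B}-\delta_{c(a_B)}\big)\ \Big|\ y\Big],\qquad A=\mathbb E\,\delta_{c(v_-)}+\sum_Dm_Dq^D .$$
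By Lemmas 5.1 and 5.3, the signed measure $A-N$ has the marginals of $p$, and
$$\langle\nu_y,f\rangle\le f(y),\qquad \langle A-N,f\rangle\le\sum_yp(y)\langle\nu_y,f\rangle.\tag{2}$$

Let $\lambda=1/(1+12d\ell)$ and
$$q=\lambda(A-N)+(1-\lambda)\mathsf{Ch}_p.$$
Lemma 5.2 gives $q\ge\lambda(A+N)$. Hence $q$ is a distribution with the marginals of $p$, and
$$\sum_yp(y)|\nu_y|\le2(d+1)^5q/\lambda.\tag{3}$$
The oracle draws $x\sim q$ and sets $g_y=\nu_y(x)/q(x)$. Property (R1) is the first part of (2).

By Lemma 2.2, $\langle\mathsf{Ch}_p,f\rangle\le\langle q,f\rangle$. The definition of $q$ then forces $\langle q,f\rangle\le\langle A-N,f\rangle$. With (2), this proves (R2).

For (R3), we have $\|\nu_y\|_1\le G:=1+2d\ell(d+2)$. All $\nu_y$ are supported on one set $\mathcal T$ of at most $dK+2dK\ell(d+1)^5$ points. By (3),
$$\sum_yp(y)\sum_x\frac{\nu_y(x)^2}{q(x)}\le G\cdot\frac{2(d+1)^5}{\lambda}\cdot|\mathcal T|=O(d^{14}K\ell^3).\qquad∎$$

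## 6 Rerouting Through Random Chains

We now accept a small bias in exchange for a variance that is linear in $d$.

### 6.1 Smoothing a Chain

We read each coordinate of the chain at a slightly perturbed time. As in differential privacy [DMNS06], Laplace noise limits the effect of adding one point.

Let $\xi_1,\dots,\xi_d$ be independent with density $e^{-|u|/d}/(2d)$, and put
$$\sigma=\mathbb E[\max_i\xi_i-\min_i\xi_i]\le2d(1+\ln d).$$
Add the intervals $I^w_i(0)=(-\infty,0]$ and $I_i^w(K+1)=(|w|,\infty)$. Let $\mathcal Z$ be $\{0,\dots,K+1\}^d$ without its smallest and largest points. For $z\in\mathcal Z$, define
$$Q_w(z)=\int_{\mathbb R}\prod_i\mathbb P\big(\tau+\xi_i\in I_i^w(z_i)\big)\,d\tau .$$
Let $x(z)\in\mathcal X$ be obtained by replacing $0$ with $1$ and $K+1$ with $K$. We write $f(z)$ for $f(x(z))$.

**Lemma 6.1.** *The measure $Q_w$ has mass $|w|+\sigma$. For every submodular $f:\mathcal X\to[0,1]$:*

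1. *$\langle Q_{w+\delta_y},f\rangle\le\langle Q_w,f\rangle+f(y)$;*
2. *$\langle Q_w,f\rangle\le F(w)+\sigma$;*
3. *$\mathbb E\langle Q_W,f\rangle\ge F(\mathbb EW)$ for every finitely supported random profile $W$.*

*Proof.* Fix $\xi$. The point read at time $\tau$ belongs to $\mathcal Z$ exactly when $-\max\xi<\tau\le|w|-\min\xi$. This gives the mass. Over this range, its image in $\mathcal X$ traces the chain of $w+w^\xi$, where
$$w^\xi_i=(\max\xi-\xi_i)\,\delta_1+(\xi_i-\min\xi)\,\delta_K .$$
Thus $\langle Q_w,f\rangle=\mathbb EF(w+w^\xi)$. Subadditivity gives items 1 and 2.

For item 3, Jensen's inequality gives the lower bound $F(\mathbb EW+\mathbb Ew^\xi)$. By symmetry, $\mathbb Ew^\xi$ puts mass $\sigma/2$ on $1$ and on $K$ in every coordinate. Adding it only prolongs the chain at both ends, and $f\ge0$. ∎

Inserting a point into a profile shifts the quantile intervals and lengthens $d$ of them. The next lemma separates these two effects.

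**Lemma 6.2 (Insertion).** *If $\sum_i1/w_i(y_i)\le d$, then there is a measure $H\ge0$, vanishing wherever $Q_w$ does, such that*
$$e^{-1}Q_w\le Q_{w+\delta_y}\le e\,(Q_w+H),\qquad \sum_z\frac{H(z)^2}{Q_w(z)}=O(d).$$

*Proof.* Fix $\tau$. Let $a_i(k)=\mathbb P(\tau+\xi_i\in I_i^w(k))$, and define $a_i'(k)$ in the same way for $w+\delta_y$. Let $r_i$ be the right endpoint of $I_i^w(y_i)$, and put $b_i=\mathbb P(\tau+\xi_i\in(r_i,r_i+1])$.

We have $a_i'(y_i)=a_i(y_i)+b_i$. Every other interval is unchanged or shifted by one, which changes its probability by a factor of at most $e^{1/d}$. Writing $a(z)=\prod_ia_i(z_i)$, we obtain
$$e^{-1}a(z)\le\prod_ia_i'(z_i)\le e\,a(z)\big(1+R(z)\big),$$
where
$$1+R(z)=\prod_i\Big(1+\frac{b_i\,\mathbb I\{z_i=y_i\}}{a_i(y_i)}\Big).$$
Integrating over $\tau$ proves the two inequalities, with $H(z)=\int a(z)R(z)\,d\tau$. By Cauchy–Schwarz,
$$\sum_z\frac{H(z)^2}{Q_w(z)}\le\int\mathbb E_{z\sim a}[R(z)^2]\,d\tau,$$
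where $a$ is viewed as a product distribution on $\{0,\dots,K+1\}^d$.

Comparing the Laplace density on the two sides of $r_i$ gives $a_i(y_i)\ge e^{-2}\min\{1,w_i(y_i)\}\,b_i$. Hence
$$2b_i+\frac{b_i^2}{a_i(y_i)}\le\kappa_ib_i,\qquad\text{where }\kappa_i=10+\frac8{w_i(y_i)}.$$
We have $\sum_i\kappa_i\le18d$ and $b_i\le1/(2d)$, so $\sum_i\kappa_ib_i\le9$. Since $R^2\le(1+R)^2-1$, independence gives
$$\mathbb E_{z\sim a}[R^2]\le\prod_i(1+\kappa_ib_i)-1\le e^9\sum_i\kappa_ib_i .$$
Finally, $\int b_i\,d\tau=1$, so the integral is at most $18e^9d$. ∎

### 6.2 Constructing the Oracle

Fix a regular $p$ and an integer $M\ge\max\{\Lambda/d,\sigma\}$. Let $y^1,y^2,\dots$ be independent samples from $p$. For $0\le m\le M$, define
$$W_m=Mp+\sum_{k=1}^m\delta_{y^k},\qquad Q_m=\mathbb E\,Q_{W_m},\qquad n_m=M+m+\sigma\le3M.$$
For $m\ge1$ and $y\in\operatorname{supp}p$, define the version that is rerouted through $y$:
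$$Q_m^y=\mathbb E\,Q_{W_{m-1}+\delta_y}.$$
Both $Q_m$ and $Q_m^y$ have mass $n_m$, and $\sum_yp(y)Q_m^y=Q_m$.

The oracle draws $m\in[M]$ with probability
$$\omega_m=\frac{2(M+1-m)}{M(M+1)}.$$
It then draws $z\sim Q_m/n_m$, queries $x=x(z)$, and sets
$$g_y=1+n_m\Big(\frac{Q_m^y(z)}{Q_m(z)}-1\Big).$$
Since $\sum_yp(y)g_y=1$, property (R2) holds with equality. Moreover, $g_y\ge-3M$.

### 6.3 Bounding the Bias

**Lemma 6.3.** *Property (R1) holds with $\beta=2\sigma/M$.*

*Proof.* Let $\Phi_m=\langle Q_m,f\rangle$. By item 1 of Lemma 6.1, $\langle Q_m^y,f\rangle\le\Phi_{m-1}+f(y)$. Therefore
$$\mathbb E[g_yf(x)]\le f(y)+\mathbb E[f(x)]-\sum_{m=1}^M\omega_m(\Phi_m-\Phi_{m-1}).\tag{4}$$

Write $\Phi_m=(M+m)F(p)+\mathcal E_m$. Items 2 and 3 of the same lemma give $\mathcal E_0\le\sigma$ and $\mathcal E_m\ge0$. Consequently,
$$\mathbb E[f(x)]=\sum_{m=1}^M\omega_m\frac{\Phi_m}{n_m}\le F(p)+\frac{\omega_1}M\sum_{m=1}^M\mathcal E_m .$$
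We have $\omega_m-\omega_{m+1}=\omega_1/M$, with $\omega_{M+1}=0$. Summation by parts thus gives
$$\sum_{m=1}^M\omega_m(\Phi_m-\Phi_{m-1})=F(p)+\frac{\omega_1}M\sum_{m=1}^M\mathcal E_m-\omega_1\mathcal E_0 .$$
Substituting both expressions into (4) leaves $f(y)+\omega_1\mathcal E_0\le f(y)+2\sigma/M$. ∎

### 6.4 Bounding the Variance

**Lemma 6.4.** *We have $\sum_yp(y)\,\mathbb E[g_y^2]=O(dM\log K\log M)$.*

*Proof.* Fix $m\ge1$. Since $Q_m^y$ and $Q_m$ have equal mass,
$$\mathbb E[g_y^2\mid m]=1+n_m\sum_z\frac{(Q_m^y(z)-Q_m(z))^2}{Q_m(z)}.\tag{5}$$

**Large likelihood ratios.** Every realization of $W_{m-1}$ dominates $Mp$. By regularity and $M\ge\Lambda/d$, Lemma 6.2 applies to it for every $y\in\operatorname{supp}p$. Averaging its conclusions, and using Cauchy–Schwarz for the last bound, gives measures $H^y\ge0$ with
$$Q_{m-1}\le eQ_m,\qquad Q_m^y\le e^2Q_m+eH^y,\qquad\sum_z\frac{H^y(z)^2}{Q_m(z)}=O(d).$$
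At a point where $Q_m^y>16Q_m$, we thus have $Q_m^y\le2eH^y$. These points contribute $O(d)$ to the sum in (5).

**Bounded likelihood ratios.** At every other point,
$$\frac{(Q_m^y-Q_m)^2}{Q_m}\le25\big(\sqrt{Q_m^y}-\sqrt{Q_m}\big)^2.$$
The squared Hellinger distance is at most the Kullback–Leibler divergence. These points therefore contribute at most $25\,n_m\,\mathrm{KL}(Q_m^y/n_m\,\|\,Q_m/n_m)$.

Consider drawing $y^1,\dots,y^m$ and then $z\sim Q_{W_m}/n_m$. The $p$-average of the divergence above is the mutual information $I(y^m;z)$. The samples are independent and play symmetric roles, so
$$m\,I(y^m;z)=\sum_{k=1}^mI(y^k;z)\le I(y^1,\dots,y^m;z)\le d\ln(K+2).$$

**Combining the two cases.** The $p$-average of (5) is $O(dM+dM^2\log K/m)$. The claim follows from $\sum_m\omega_m/m\le2(1+\ln M)/M$. ∎

We have proved the following.

**Proposition 6.5.** *For every integer $M\ge\max\{\Lambda/d,\sigma\}$, there is a routing oracle with $\beta=2\sigma/M$, $V=O(dM\log K\log M)$ and $G=3M$.*

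## 7 Lower Bound

We apply the standard argument of [ACFS02] to each coordinate. Partition the range of a coordinate into $K\ge2$ cells. Let $\varphi_k$ take values in $[0,1]$, attain the value $1$, and vanish outside cell $k$. For $\theta\in[K]^d$, define
$$f_\theta(x)=\frac12-\Delta\sum_i\varphi_{\theta_i}(x_i).$$

**Lemma 7.1.** *Let $0<\Delta\le\min\{\frac1{4d},\frac1{32}\sqrt{K/T}\}$. Every algorithm with exact feedback has regret at least $d\Delta T/8$ on some sequence of $[0,1]$-valued losses, each of which is a constant or a constant plus some $f_\theta$.*

*Proof.* Draw $\theta$ uniformly, and then draw the losses independently. With probability $1/2$, the loss is a constant that is uniform on $[0,1]$. Otherwise it is $f_\theta+Z_t$, where $Z_t$ has density $4(1-4|u|)^+$. Since $f_\theta\in[1/4,1/2]$, all losses lie in $[0,1]$.

The observation has density at least $1/2$ on $[0,1]$. Changing $f_\theta(x_t)$ by at most $\Delta$ changes this density by at most $8\Delta$. The resulting $\chi^2$ divergence, and hence the Kullback–Leibler divergence, is at most $128\Delta^2$.

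Fix $i$, and let $N_k$ count the rounds in which the $i$-th coordinate of $x_t$ lies in cell $k$. Let $\mathbb E'$ refer to the environment in which the $i$-th summand is removed. This environment does not depend on $\theta_i$. The chain rule and Pinsker's inequality give
$$\mathbb E_\theta N_{\theta_i}\le\mathbb E'N_{\theta_i}+8\Delta T\sqrt{\mathbb E'N_{\theta_i}}.$$
Averaging over $\theta_i$ bounds the right side by $T/K+8\Delta T\sqrt{T/K}\le3T/4$.

Compare with a minimizer of $f_\theta$. Each round outside cell $\theta_i$ costs $\Delta/2$ in expectation through coordinate $i$. Summing over coordinates gives expected regret at least $d\Delta T/8$, so some fixed sequence achieves it. ∎

These losses are sums of univariate functions, and are therefore submodular.

## 8 Proofs of the Main Theorems

**Proof of Theorem 3.2.** We may assume $d,K\le T$, since otherwise the upper bounds exceed $T$. Then $\ell=O(\log T)$. Theorem 4.3 and Proposition 5.4 give regret $O(d^{15/2}\sqrt{KT}\log^{5/2}T)$.

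For the other bound, we may assume $\sigma\le T^{1/3}$, since otherwise $T=O(dT^{2/3}\log T)$. Apply Proposition 6.5 with
$$M=\lceil\max\{\Lambda/d,T^{1/3}\}\rceil=O(K\log T+T^{1/3}).$$
Theorem 4.3 yields
$$R_T=O\Big(d\sqrt{MT}\log^2T+dM\log T+\frac{dT\log T}M\Big)=O\big((d\sqrt{KT}+dT^{2/3})\log^{5/2}T\big).$$
The learner uses whichever oracle has the smaller bound. The lower bound is Lemma 7.1 with $\varphi_k=\mathbb I\{\cdot=k\}$ and the largest admissible $\Delta$. ∎

**Proof of Theorem 3.1.** Let $K=\lceil(L^2T)^{1/3}\rceil$. Each of $d\sqrt{KT}$, $dT^{2/3}$ and $dLT/K$ is $O(dL^{1/3}T^{2/3})$. The upper bound follows from Lemma 2.1 and Theorem 3.2.

For the lower bound, take $K$ equal cells, let $\varphi_k(u)=\sin^2(\pi Ku)$ on cell $k$, and set
$$\Delta=\min\Big\{\frac1{4d},\ \frac1{32}\Big(\frac LT\Big)^{1/3}\Big\}.$$
This value is admissible in Lemma 7.1. The losses have Lipschitz constant at most $\pi K\Delta\le L$. ∎

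**Proof of Corollary 3.3.** Let $K=\lceil T^{1/5}\rceil$. Lemma 2.1 and the $d^{15/2}\sqrt{KT}$ bound give the upper bound. The bumps above make $f_\theta$ a $(2\pi^2K^2\Delta)$-smooth function. Lemma 7.1 therefore applies with $\Delta$ a sufficiently small multiple of $T^{-2/5}$. ∎

## 9 Open Problems

Our results determine the regret for Lipschitz submodular losses up to logarithmic factors when $L\ge1$. Two directions remain.

- **Computation.** Algorithm 1 stores $K^d$ weights, although the offline problem can be solved in polynomial time. We do not know whether a polynomial-time algorithm attains regret $\mathrm{poly}(d)\,T^{2/3}$.

- **The dimension in other regimes.** We have not determined the dependence on $d$ for grids with $K\ll T^{1/3}$, and the exponent $15/2$ is not optimized. It also remains undetermined for $L<1$ and for losses that are Lipschitz in the Euclidean or supremum norm. For the latter classes, our bound gives the optimal exponent of $T$.

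## A Proof of Lemma 2.1

For Lipschitz losses, round every coordinate upward to $\{1/K,\dots,1\}$. Each loss increases by at most $dL/K$.

For smooth losses, use $\{0,1/(K-1),\dots,1\}$, and round the coordinates independently and without bias. Each rounding has variance at most $1/(4(K-1)^2)$, so it raises each expected loss by at most $L/(8(K-1)^2)$. Some grid point is at least as good as the average. ∎

## B Proof of Lemma 2.2

Among the minimizing measures, choose one that maximizes $\sum_x\mu(x)\|x\|_1^2$. Suppose that its support contains two incomparable points. Move a small equal mass from both to their meet and join. This preserves the marginals, does not increase $\langle\mu,f\rangle$, and strictly increases the second objective, a contradiction.

The support is therefore totally ordered, and listing it in increasing order shows that $\mu=\mathsf{Ch}_w$. The remaining claims follow by scaling and adding measures. ∎
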